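# An explicit norm formula for every finite group

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Let a finite group $G$ act on a ring $R$, and suppose that each elementary abelian subgroup $E$ has an element $x_E\in R$ of norm one. Aljadeff and Kassel asked for an explicit element of norm one for $G$ in terms of the $x_E$. They reduced the question to extraspecial and almost extraspecial $p$-groups, and answered it for the quaternion and dihedral $2$-groups and for a group of order $27$. We answer it for all finite groups by one short recursion. The proof uses no group cohomology and does not assume that a solution exists.*

&nbsp;

Suppose that a finite group $G$ acts by automorphisms on a ring $R$, which need not be commutative. Each subgroup $H$ has a *norm map* with values in the ring of invariants $R^H$, namely
$$N_H(x)=\sum_{h\in H}h(x).$$
This map is onto exactly when some $x_H\in R$ satisfies $N_H(x_H)=1$. Extending a theorem of Chouinard [6], Aljadeff and Ginosar [2] showed that $x_G$ exists as soon as $x_E$ exists for all elementary abelian subgroups $E$. Shelah deduced that $x_G$ can be given by a polynomial in the elements $g(x_E)$ that does not depend on $R$ (see [2, Proposition 6]). The problem is to exhibit such a polynomial.

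For commutative rings this was done by Aljadeff [1] and by Meir [10]. For arbitrary rings, Pálfy treated the cyclic group of order $4$, and Aljadeff and Kassel [3] treated all abelian groups. In [4] the same authors reduced the problem to extraspecial and almost extraspecial $p$-groups. They also gave a cohomological method that turns a solution of a certain system of equations into a formula for $x_G$. The solvability of that system rests on [2], and no general way of solving it is given (see [4, Remark 4.5]). They solved it for the quaternion and dihedral $2$-groups and, with a computer, for one group of order $27$. We know of no earlier solution for all groups.

We construct a formula for every finite group (Theorem 1.2). This contains the reduction theorems of [4] and covers all the groups treated there. There is no system to solve, and the argument is the same for all primes. Since we do not use [2], we also reprove the theorem of Aljadeff and Ginosar.

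The starting point is the argument of [1] and [10] for commutative rings. One multiplies the identities $\sum_{g\in c}g(x_U)=1$ over all cosets $c$ of a subgroup $U$. This writes $1$ as a sum of terms that are indexed by the transversals of $U$ and permuted by $G$. In a noncommutative ring the terms are no longer permuted, because $G$ changes the order of the factors. We replace them by elements that are permuted by $G$ and whose sum is $1$ *modulo $p$*. This is enough, since $p$ is itself a norm.

The tools are classical. The complex in Section 3 is the augmented chain complex of a join of circles. It is an instance of the tensor induction behind Evens's norm map [7], which Okuyama and Sasaki [11] used to prove Serre's theorem on products of Bocksteins [12]. The congruence modulo $p$ adapts the chain-level proofs of the Borsuk–Ulam and Dold theorems (see [8]). Group actions on spaces and complexes of induced modules were applied to induction from elementary abelian subgroups by Symonds [13] and Carlson [5]. None of these results is needed in the proofs.

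Section 1 states the theorem and Section 2 contains two standard lemmas. The construction is in Section 3. In Section 4 we recover the results of [4]. Throughout, groups are finite and rings are unital.

## 1. Formulas and the universal ring

We use the notion of formula introduced in [4].

**Definition 1.1.**— *A formula for $G$ is a polynomial over $\mathbb Z$ in noncommuting variables $g(X_E)$, with $g\in G$ and $E\le G$ elementary abelian, having the following property. For every action of $G$ on a ring $R$ and all $x_E\in R$ with $N_E(x_E)=1$, the substitution $g(X_E)\mapsto g(x_E)$ gives an element $x_G$ with $N_G(x_G)=1$.*

**Theorem 1.2.**— *For every finite group $G$, the rules (3.5) and (3.7) below, applied to the subgroups of $G$ in order of increasing size, produce a formula for $G$.*

Let $R_{\rm univ}$ be the ring with generators $g(X_E)$ and one relation
$$\sum_{g\in c}g(X_E)=1$$
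for each $E$ and each left coset $c$ of $E$. The group $G$ acts on it by $h(g(X_E))=(hg)(X_E)$. Each substitution in Definition 1.1 is an equivariant ring homomorphism $R_{\rm univ}\to R$. It therefore suffices to construct an element of norm one in $R_{\rm univ}$.

Distinct relations involve disjoint sets of generators, and each relation just eliminates one generator. Hence $R_{\rm univ}$ is a free ring. In particular, *its additive group is torsion-free.*

We shall use the following identity several times. If $H\le G$, $N_H(x_H)=1$ and $a\in R^H$, then $N_H(x_Ha)=a$, and so
$$N_G(x_Ha)=\sum_{g\in G/H}g(a).\tag{1.1}$$

## 2. Two preliminary lemmas

**Lemma 2.1.**— *A nontrivial $p$-group $G$ that is not elementary abelian has a central subgroup $U$ of order $p$ such that $HU\ne G$ for every proper subgroup $H$.*

*Proof.*— The maximal subgroups of $G$ are normal of index $p$. Their intersection, the Frattini subgroup, is nontrivial, for otherwise $G$ would embed in a product of groups of order $p$. Being normal, it contains a central subgroup $U$ of order $p$. A maximal subgroup that contains $H$ then contains $HU$. ∎

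The second lemma is the additive form of Hilbert's Theorem 90. These formulas appear, up to sign, in [9]; see also [3, Lemma 1].

**Lemma 2.2.**— *Let a group $U=\langle t\rangle$ of order $p$ act on $R$, and let $N_U(y)=1$. For $a\in R$ set*
$$h_y(a)=\sum_{0\le j<i<p}t^i(y)\,t^j(a).$$

*(a) If $(1-t)a=0$, then $N_U(ya)=a$.*

*(b) If $N_U(a)=0$, then $(1-t)h_y(a)=a$.*

*Proof.*— Part (a) is clear. For (b), put $s_i=\sum_{0\le j<i}t^j(a)$. Then $s_0=s_p=0$ and $t(s_i)=s_{i+1}-a$. Since $h_y(a)=\sum_{i=0}^{p-1}t^i(y)s_i$, we get
$$t(h_y(a))=\sum_{i=0}^{p-1}t^{i+1}(y)(s_{i+1}-a)=h_y(a)-a.\qquad∎$$

## 3. A formula for $p$-groups

Let $G$ and $U=\langle t\rangle$ be as in Lemma 2.1, and let $G$ act on a ring $R$. Assume that for each proper subgroup $H$ we have $x_H\in R$ with $N_H(x_H)=1$.

A *partial transversal* is a subset of $G$ that meets each coset of $U$ at most once. The group $G$ permutes these subsets by left translation. If $S$ is a nonempty one, then $tS\ne S$. Its stabilizer $G_S$ therefore meets $U$ trivially, and $G_SU=G_S\times U$ is a proper subgroup by Lemma 2.1.

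Choose one $S$ in each orbit of nonempty partial transversals, and set
$$y_{gS}=g\bigl(N_{G_S}(x_{G_SU})\bigr)\qquad(g\in G).$$
This is well defined because $N_{G_S}(x_{G_SU})$ is fixed by $G_S$. For all nonempty partial transversals $S$ and all $g\in G$ we then have
$$N_U(y_S)=1\quad\text{and}\quad g(y_S)=y_{gS}.\tag{3.1}$$

Next, consider the free graded-commutative ring on generators $v_g$ of degree $1$ and $e_g$ of degree $2$, where $g\in G$. This is the exterior algebra on the $v_g$ over the polynomial ring $\mathbb Z[e_g : g\in G]$. Define an additive map $d$ of degree $-1$ by
$$dv_g=1,\qquad de_g=v_g-v_{tg},\qquad d(ab)=(da)\,b+(-1)^{\deg a}a\,(db).$$
We have $d^2=0$, since $d^2$ is a derivation that kills the generators. The group $G$ acts by left translation of the indices. This action commutes with $d$ because $t$ is central.

By a *monomial* we mean a product of generators whose indices lie in pairwise distinct cosets of $U$. Its *support* is the set of these indices, which is a partial transversal. Let $C$ be the additive span of the monomials, including $1$. Up to sign, the monomials form a basis of $C$. Both $G$ and $d$ preserve $C$.

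We define an additive map $f:C\to R$ by recursion on the degree. Set $f(1)=1$, and for a monomial $m$ with nonempty support $S$ set
$$f(m)=\begin{cases}y_S\,f(dm)&\text{if $\deg m$ is odd},\\[2pt] h_{y_S}\bigl(f(dm)\bigr)&\text{if $\deg m$ is even}.\end{cases}\tag{3.2}$$
Reordering the factors of $m$ changes $m$ and the right-hand side by the same sign, so $f$ is well defined.

**Lemma 3.1.**— *The map $f$ commutes with the action of $G$, and for every monomial $m$,*
$$f(dm)=\begin{cases}N_U\bigl(f(m)\bigr)&\text{if $\deg m$ is odd},\\[2pt] (1-t)f(m)&\text{if $\deg m$ is even}.\end{cases}\tag{3.3}$$

*Proof.*— We argue by induction on the degree. Both claims are clear in degree $0$. Equivariance follows from (3.1), (3.2) and the identity $g(h_y(a))=h_{g(y)}(g(a))$, which holds because $t$ is central.

If $\deg m$ is odd, the induction hypothesis gives $(1-t)f(dm)=f(d^2m)=0$, and (3.3) follows from Lemma 2.2 (a). If $\deg m$ is even and positive, it gives $N_U(f(dm))=f(d^2m)=0$, and (3.3) follows from Lemma 2.2 (b). ∎

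We can now write down the formula. For a (full) transversal $T$ of $U$ in $G$, put $e_T=\prod_{g\in T}e_g$. The $e_g$ commute, so $g(e_T)=e_{gT}$. Let $\mathcal T$ be a set of representatives of the $G$-orbits of transversals. Fix one transversal $\{g_1,\dots,g_n\}$, where $n=|G|/p$, and define elements of $C$ by
$$\omega_j=\prod_{i=1}^jN_U(e_{g_i}),\qquad A=\sum_{j=1}^n\omega_{j-1}e_{g_j},\qquad B=\sum_{j=1}^n\omega_{j-1}v_{g_j},\tag{3.4}$$
with $\omega_0=1$. Finally, let $M$ be any subgroup of index $p$ in $G$.

**Proposition 3.2.**— *If the additive group of $R$ is torsion-free, then the element*
$$x_G=\sum_{T\in\mathcal T}x_{G_T}\,f(e_T)\;-\;x_M\,f(A-B)\tag{3.5}$$
*satisfies $N_G(x_G)=1$.*

*Proof.*— Each $N_U(e_g)$ is fixed by $t$ and killed by $d$, and hence so is each $\omega_j$. It follows that
$$dA=(1-t)B\quad\text{and}\quad N_U(A)-dB=\sum_{j=1}^n(\omega_j-\omega_{j-1})=\omega_n-1.$$
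Put $r=f(A-B)$. The terms of $A$ have even degree and those of $B$ have odd degree. By Lemma 3.1,
$$(1-t)r=f\bigl(dA-(1-t)B\bigr)=0.$$
Thus $r$ is fixed by $U$, and Lemma 3.1 again gives
$$pr=N_U(r)=f\bigl(N_U(A)-dB\bigr)=f(\omega_n)-1.\tag{3.6}$$

Expanding the product shows that $\omega_n$ is the sum of the $e_T$ over all transversals $T$. In particular, $f(\omega_n)$ is fixed by $G$. By (3.6) so is $pr$, and therefore so is $r$, since $R$ is torsion-free. Moreover, $f(e_T)$ is fixed by $G_T$. We may thus apply (1.1) to every term of (3.5), and we obtain
$$N_G(x_G)=\sum_{T\in\mathcal T}\ \sum_{g\in G/G_T}f(e_{gT})-pr=f(\omega_n)-pr=1.\qquad∎$$

*Proof of Theorem 1.2.*— Let $G$ now be any finite group. We work in the torsion-free ring $R_{\rm univ}$ and construct an element $x_K$ with $N_K(x_K)=1$ for each subgroup $K$, by induction on $|K|$.

Take $x_K=1$ if $K$ is trivial, and $x_K=X_K$ if $K$ is elementary abelian. If $K$ is any other $p$-group, apply Proposition 3.2 to $K$.

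If $|K|$ is not a prime power, choose a Sylow subgroup $P_i$ for each prime dividing $|K|$. The indices $[K:P_i]$ have greatest common divisor $1$, so there are integers $k_i$ with $\sum_ik_i[K:P_i]=1$. Set
$$x_K=\sum_ik_i\,x_{P_i}.\tag{3.7}$$
Then $N_K(x_K)=1$ by (1.1) with $a=1$. ∎

**Remarks 3.3.** (a) The construction involves no division, and all the choices in it depend on $G$ alone. It therefore commutes with the homomorphisms $R_{\rm univ}\to R$. It can be carried out directly in any ring $R$, with or without torsion, starting from the elements $x_E$.

(b) By (3.2), the right-hand side of (3.5) has degree at most $2|G|/p+1$ in the elements $g(x_H)$. We have not tried to minimize the number of terms, and we do not claim to improve on the size of the particular formulas in [3] and [4].

## 4. The reduction theorems and some examples

Consider a $p$-group that is a central extension of a nontrivial elementary abelian group by a group of order $p$. It is called *extraspecial* if its center has order $p$, and *almost extraspecial* if its center is cyclic of order $p^2$. Let $\mathcal F_G$ be the set of isomorphism classes of subquotients of $G$ of these two kinds. The following statements are Theorems 2.2 and 2.5 of [4].

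**Corollary 4.1.**— *For every $p$-group $G$, a formula for $G$ can be computed from formulas for the groups in $\mathcal F_G$. If $G=G_1\times G_2$, then formulas for the groups in $\mathcal F_{G_1}\cup\mathcal F_{G_2}$ suffice.*

*Proof.*— Theorem 1.2 computes a formula for $G$ without any of these inputs. ∎

**Remark 4.2.** If short formulas for the groups in $\mathcal F_G$ are available, one may prefer to use them. The induction of [4, Section 2] that does so can be condensed as follows. Let $G$ be a nontrivial $p$-group that is not elementary abelian.

Suppose that $G/U$ is not elementary abelian for some central subgroup $U$ of order $p$. The preimage $K$ of an elementary abelian subgroup of $G/U$ is then proper, so induction provides $x_K$. The element $N_U(x_K)\in R^U$ has norm one for $K/U$. A formula for $G/U$, also provided by induction, turns these elements into $z\in R^U$ with $N_{G/U}(z)=1$. By (1.1) we have $N_G(x_Uz)=1$.

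If there is no such $U$, then every central subgroup of order $p$ equals the Frattini subgroup. The center is then cyclic, and its image in the elementary abelian Frattini quotient has order at most $p$. Hence $G$ itself belongs to $\mathcal F_G$.

**Example 4.3.** Suppose that the $p$-group $G$ has a cyclic subgroup $M$ of index $p$ and of order at least $p^2$. This holds for the quaternion and dihedral $2$-groups of order at least $8$. For every odd prime $p$ it also holds for
$$\langle\,\sigma,\tau\mid\sigma^{p^2}=\tau^p=1,\ \tau\sigma=\sigma^{p+1}\tau\,\rangle,$$
a group for which [4] gives a formula when $p=3$.

Let $U$ be the subgroup of order $p$ in $M$. It is normal in $G$, hence central. It is generated by a $p$th power, so it lies in every maximal subgroup and satisfies Lemma 2.1. Each stabilizer $G_S$ meets $U$, and therefore $M$, trivially. Thus $|G_S|\le p$ and $G_SU$ is elementary abelian.

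Consequently, (3.5) expresses $x_G$ in the given elements $x_E$ and in $x_M$, and $x_M$ comes from the same rule applied to the subgroups of $M$. In a quaternion group, $t$ is the only involution. There every $G_S$ is trivial, every $x_{G_T}$ equals $1$, and every $y_S$ is a translate of $x_U$.

## References

[1] E. Aljadeff, *On the surjectivity of some trace maps*, Israel J. Math. 86 (1994), 221–232.

[2] E. Aljadeff, Y. Ginosar, *Induction from elementary abelian subgroups*, J. Algebra 179 (1996), 599–606.

[3] E. Aljadeff, C. Kassel, *Explicit norm one elements for ring actions of finite abelian groups*, Israel J. Math. 129 (2002), 99–108.

[4] E. Aljadeff, C. Kassel, *Norm formulas for finite groups and induction from elementary abelian subgroups*, arXiv:math/0402145.

[5] J. F. Carlson, *Cohomology and induction from elementary abelian $p$-subgroups*, Q. J. Math. 51 (2000), 169–181.

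[6] L. G. Chouinard, *Projectivity and relative projectivity over group rings*, J. Pure Appl. Algebra 7 (1976), 287–302.

[7] L. Evens, *A generalization of the transfer map in the cohomology of groups*, Trans. Amer. Math. Soc. 108 (1963), 54–65.

[8] B. Hanke, R. Sanyal, C. Schultz, G. M. Ziegler, *Combinatorial Stokes formulas via minimal resolutions*, arXiv:0710.0050.

[9] C. Kassel, *Homotopy formulas for cyclic groups acting on rings*, arXiv:math/0510222.

[10] E. Meir, *An explicit formula for the action of a finite group on a commutative ring*, arXiv:0707.2167.

[11] T. Okuyama, H. Sasaki, *Evens' norm map and Serre's theorem on the cohomology algebra of a $p$-group*, Arch. Math. 54 (1990), 331–339.

[12] J.-P. Serre, *Sur la dimension cohomologique des groupes profinis*, Topology 3 (1965), 413–420.

[13] P. Symonds, *The complexity of a module and elementary abelian subgroups: a geometric approach*, Proc. Amer. Math. Soc. 113 (1991), 27–29.
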